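\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\def\a{\alpha}\def\b{\beta}\def\d{\delta}\def\k{\kappa}\def\o{\omega}
\def\gg{{\bf g}}\def\hh{{\bf h}}\def\ZZ{{\bf Z}}\def\CC{{\bf C}}
\def\T{{\cal T}}\def\P{{\cal P}}\def\Ad{{\rm Ad}\,}\def\vac{|0\rangle}
\def\ii{\sqrt{-1}}
\begin{document}

\begin{center}
{\LARGE\bf Monodromy realization of the Weyl group\\[2mm] of quantized current algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a Kohno--Drinfeld theorem for the braid group action which Ding and Khoroshkin defined on Drinfeld currents. We realize this action, for every untwisted quantum affine algebra, by infinite products of quantum Casimir operators. We then identify it, on every integrable highest weight module, with the monodromy of the Casimir connection in which root vectors are replaced by currents. In the simply laced case the degree two part of the vacuum module gives the Krammer representation, with the level as its second parameter. Hence in this case the action is faithful.
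\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The braid group $B$ of a simple Lie algebra $\gg$ enters representation theory in two ways. It acts on modules over $U_q(\gg)$ by Lusztig's operators $T_i$ \cite{L}. It also acts on $\gg$-modules by the monodromy of the Casimir connection
$$d-\frac h2\sum_{\a>0}(e_\a f_\a+f_\a e_\a)\frac{d\a}{\a},$$
found by De Concini and in \cite{FMTV,MTL}. The two actions are equivalent. This was proved by Toledano Laredo, first for ${\bf sl}_n$ \cite{TL}, and by Appel and Toledano Laredo for symmetrizable Kac--Moody algebras \cite{ATL1,ATL2}.

The quantum affine algebra $U_q(\hat\gg)$ carries a second action of $B$, attached to its realization by currents \cite{Dr}. Ding and Khoroshkin \cite{DK} defined it for simply laced $\gg$ through residues of products of currents. These residues have since been studied by shuffle algebra methods \cite{NT}, and the action on the Cartan currents is well known \cite{BP,Ch,FWW}. However, the action on the whole algebra was given in \cite{DK} only by formulas, which contain a shift of the argument left unexplained there. As far as we know, it has not been derived from Lusztig's operators, given an analytic meaning, or shown to be faithful. These are the three questions we treat.

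The starting point is that the modes $e_{i,n},f_{i,-n}$ generate a copy of $U_{q_i}({\bf sl}_2)$ for each $n$. Its Casimir operator $\Omega_{i,n}$, suitably normalized, fixes any given vector of a highest weight module once $n$ is large. So we can form
\begin{equation}\label{I}
\T_i=T_i\,\Omega_{i,1}\Omega_{i,2}\Omega_{i,3}\cdots .
\end{equation}
Conjugation by $\T_i$ turns out to give the automorphisms of \cite{DK}, and it defines them for all $\gg$. Our main result, Proposition \ref{main}, says that the $\T_i$ are the monodromy operators of
\begin{equation}\label{II}
\nabla=d-\frac h2\sum_{\a>0}\k_\a\frac{d\a}{\a},\qquad
\k_\a=\frac1{2\pi\ii}\oint :\!e_\a(z)f_\a(z)+f_\a(z)e_\a(z)\!:\frac{dz}z ,
\end{equation}
where the currents are those of the undeformed algebra $\hat\gg$ and $q=e^{\pi\ii h}$.

In geometric terms, Lusztig's operators describe the affine Casimir connection near the walls of an alcove. The current automorphisms describe it near the imaginary root hyperplane $\d=0$, which bounds the Tits cone. The shift of the argument is explained by the fact that $\k_\a$ is a combination of Virasoro zero modes.

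For the vacuum module, (\ref{II}) gives the Burau representation in degree one. For simply laced $\gg$ it gives in degree two the representation used in \cite{Bi,Kr,CW,Di} to prove that braid groups are linear, in the form found by Marin \cite{Ma}. Faithfulness follows.

The idea of passing to a limit along translations is due to Khoroshkin and Tolstoy \cite{KT}, who obtained Drinfeld's comultiplication in this way. We use two deep theorems, those of \cite{ATL1,ATL2} and of \cite{Ma}; they are stated in Sections 4 and 5. We do not obtain the analogous theorem for the Yangian double, and we prove faithfulness only for simply laced $\gg$.

\section{Current Weyl group elements}

Let $\gg$ be any simple Lie algebra, with Cartan matrix $(a_{ij})$ and Weyl group $W$. Short roots have square length $2$. Put $b_{ij}=(\a_i,\a_j)$ and $q_i=q^{b_{ii}/2}$, where $q$ is an indeterminate. The algebra $U=U_q(\hat\gg)$ is generated by central elements $C^{\pm1/2}$, $C=q^c$, and the modes of
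$$e_i(z)=\sum_n e_{i,n}z^{-n},\qquad f_i(z)=\sum_n f_{i,n}z^{-n},$$
$$K_i^\pm(z)=\sum_nK^\pm_{i,n}z^{-n}=k_i^{\pm1}\exp\Bigl(\pm\sum_{n>0}a_{i,\pm n}z^{\mp n}\Bigr).$$
With $\lambda_{ij}(n)=(q^{nb_{ij}}-q^{-nb_{ij}})/n$, the relations we need are
\begin{gather}
[a_{i,n},e_j(z)]=\lambda_{ij}(n)C^{-|n|/2}z^ne_j(z),\qquad
[a_{i,n},f_j(z)]=-\lambda_{ij}(n)C^{|n|/2}z^nf_j(z),\label{ae}\\
[a_{i,n},a_{j,m}]=\d_{n,-m}\lambda_{ij}(n)(C^n-C^{-n}),\label{aa}\\
[e_{i,m},f_{j,n}]=\d_{ij}\,\frac{C^{(m-n)/2}K^+_{i,m+n}-C^{(n-m)/2}K^-_{i,m+n}}{q_i-q_i^{-1}},\label{ef}\\
(z-q^{b_{ij}}w)e_i(z)e_j(w)=(q^{b_{ij}}z-w)e_j(w)e_i(z),\label{ee}
\end{gather}
and (\ref{ee}) for the currents $f$, with $q^{-1}$ in place of $q$. We denote by $U_i$ the subalgebra generated by $C^{\pm1/2}$ and the currents with index $i$.

Let $V$ be an irreducible integrable highest weight module. It is graded by depth, $V=\bigoplus_{d\ge0}V[d]$. The spaces $V[d]$ are finite dimensional, and a mode with index $n$ lowers the depth by $n$. All identities between infinite series are understood as identities of operators on all such $V$. Nothing is lost, since normally ordered series act faithfully on these modules \cite[Section 3]{ATL2}.

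Let $T_i$ be Lusztig's $T''_{i,1}$ for the pair $e_{i,0},f_{i,0}$. The same letter denotes the operator on $V$ and the automorphism of $U$ which it induces. Thus
\begin{gather*}
T_i(e_{i,0})=-f_{i,0}k_i,\qquad T_i(f_{i,0})=-k_i^{-1}e_{i,0},\\
T_i(e_{j,0})=\sum_{r=0}^{m}(-q_i)^{-r}e_{i,0}^{(m-r)}e_{j,0}e_{i,0}^{(r)},\qquad
T_i(f_{j,0})=\sum_{r=0}^{m}(-q_i)^{r}f_{i,0}^{(r)}f_{j,0}f_{i,0}^{(m-r)},
\end{gather*}
where $j\ne i$ and $m=-a_{ij}$.

Let $P_i$ be the affine shift
$$e_{i,n}\mapsto e_{i,n+1},\qquad f_{i,n}\mapsto f_{i,n-1},\qquad k_i\mapsto Ck_i,$$
which fixes the other generators. The extended affine braid group contains commuting elements $X^\xi$, indexed by coweights, and
\begin{equation}\label{bern}
T_iX^{\o_j^\vee}=X^{\o_j^\vee}T_i\quad(j\neq i),\qquad T_iX^{-\o_i^\vee}T_i=X^{-s_i\o_i^\vee}.
\end{equation}
By \cite{Beck}, $X^{-\o_i^\vee}$ acts as $P_i$, up to a sign on $e_i(z),f_i(z)$ which alternates along the Dynkin diagram. So $T_i$ commutes with $P_j$ for $j\ne i$, and
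\begin{equation}\label{TPT}
T_iP_iT_i=P_i'\circ\Ad(-1)^{\a_i^\vee},\qquad P_i'=P_i^{-1}\prod_{j\ne i}P_j^{-a_{ij}}.
\end{equation}

The module $V$ is integrable over the copy of $U_{q_i}({\bf sl}_2)$ generated by $e_{i,n}$, $f_{i,-n}$ and $k_iC^n$. Define $\Omega_{i,n}$ by
\begin{equation}\label{Om}
\Omega_{i,n}\,f_{i,-n}^r\eta=q_i^{2r(m-r+1)}f_{i,-n}^r\eta
\qquad\mbox{if}\quad e_{i,n}\eta=0,\quad k_iC^n\eta=q_i^m\eta .
\end{equation}
By \cite[5.2.2]{L}, the square of Lusztig's operator for this copy is
\begin{equation}\label{sq}
(-1)^{(\a_i+n\d)^\vee}\,k_iC^n\,\Omega_{i,n}.
\end{equation}
We have $\Omega_{i,n}=1$ on $V[d]$ for $n>d$. Hence (\ref{I}) is an invertible operator which preserves the depth, and $\T_i=T_i$ on $V[0]$. We write $\T_i(x)=\T_i\,x\,\T_i^{-1}$.

\begin{proposition}\label{lim}
For $x\in U$ we have $\T_i(x)=\lim_{N\to\infty}\sigma_N(x)$, where
\begin{equation}\label{sig}
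\sigma_N=(P_i')^N\circ T_i\circ P_i^{-N}\circ\Ad k_i^{-N}.
\end{equation}
On $V[d]$ the sequence is constant from some $N$ on, and this $N$ does not depend on $V$.
\end{proposition}

{\bf Proof.} It suffices to show that $\sigma_N$ is conjugation by $T_i\Omega_{i,1}\cdots\Omega_{i,N}$. Put $\chi=\Ad\bigl((-1)^{\a_i^\vee}k_i^{-1}\bigr)$. It commutes with $P_i$ and with $T_i^2$. By (\ref{sq}), conjugation by $\Omega_{i,n}$ is $P_i^nT_i^2\chi P_i^{-n}$. So the automorphism in question is
$$T_i(P_iT_i^2)^NP_i^{-N}\chi^N=(T_iP_iT_i)^NT_iP_i^{-N}\chi^N.$$
Now apply (\ref{TPT}); the signs cancel. \hfill$\Box$

\section{The automorphisms}

We now compute the limit on the currents.

\begin{proposition}\label{form}
We have
\begin{align}
\T_i(e_i(z))&=-q_i^{2}\,K_i^-(q_i^2C^{1/2}z)^{-1}f_i(q_i^2Cz),\label{Te}\\
\T_i(f_i(z))&=-q_i^{-2}\,e_i(q_i^2Cz)\,K_i^+(q_i^2C^{1/2}z)^{-1},\label{Tf}\\
\T_i(K_i^\pm(z))&=K_i^\pm(q_i^2z)^{-1}.\label{TK}
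\end{align}
For $j\ne i$ and $m=-a_{ij}$,
\begin{equation}\label{TKj}
\T_i(K_j^\pm(z))=K_j^\pm(z)\prod_{r=0}^{m-1}K_i^\pm(q_i^{m-2r}z).
\end{equation}
If $m=0$, then $e_j(z)$ and $f_j(z)$ are fixed. If $m=1$, then
\begin{align}
\T_i(e_j(w))&=-q_i^{-1}\Bigl[\Bigl(1-\frac z{q_iw}\Bigr)e_j(w)e_i(z)\Bigr]_{z=q_iw},\label{Tej}\\
\T_i(f_j(w))&=-q_i\Bigl[\Bigl(1-\frac{q_iw}z\Bigr)f_i(z)f_j(w)\Bigr]_{z=q_iw}.\label{Tfj}
\end{align}
\end{proposition}

{\bf Proof.} Formulas (\ref{Te})--(\ref{TK}) involve only $U_i$ and are proved in Appendix A.

The element $a_{j,n}-\frac{\lambda_{ij}(n)}{\lambda_{ii}(n)}a_{i,n}$ commutes with $U_i$, hence with $\T_i$. By (\ref{TK}), $\T_i(a_{i,n})=-q_i^{-2n}a_{i,n}$. Therefore
$$\T_i(a_{j,n})=a_{j,n}-\frac{\lambda_{ij}(n)}{\lambda_{ii}(n)}(1+q_i^{-2n})\,a_{i,n}
=a_{j,n}+\sum_{r=0}^{m-1}q_i^{-n(m-2r)}a_{i,n}.$$
Together with $\T_i(k_j)=k_jk_i^m$ this is (\ref{TKj}).

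Since $T_i$ commutes with $P_j$, Proposition \ref{lim} gives, for any $m$,
\begin{equation}\label{gen}
\T_i(e_{j,l})=\lim_{N\to\infty}q_i^{mN}\sum_{r=0}^m(-q_i)^{-r}e_{i,-N}^{(m-r)}\,e_{j,l+mN}\,e_{i,-N}^{(r)}.
\end{equation}
Let $m=1$ and $v\in V$. For large $N$ the right side sends $v$ to $-q_i^{N-1}e_{j,l+N}e_{i,-N}v$. Let $S(z,w)$ be the series in brackets in (\ref{Tej}). By (\ref{ee}), the powers of both $z$ and $w$ in $S(z,w)v$ are bounded below. So its part of total degree $-l$ is a finite sum $\sum_rv_rz^rw^{-l-r}$. From
$$e_j(w)e_i(z)v=\sum_{n\ge0}\Bigl(\frac z{q_iw}\Bigr)^nS(z,w)v$$
we get $e_{j,l+N}e_{i,-N}v=q_i^{-N}\sum_rq_i^rv_r$ for large $N$. This is (\ref{Tej}).

In the same way $\sigma_N(f_{j,l})v=-q_i^{1-N}f_{i,N}f_{j,l-N}v$ for large $N$, which gives (\ref{Tfj}). \hfill$\Box$

\medskip
The brackets in (\ref{Tej}), (\ref{Tfj}) are, up to sign, the residues which define the composed root currents of \cite{DK}. Thus for simply laced $\gg$ we recover the automorphisms denoted there by $T_\a^{-1}$, up to constant factors and the dilation $z\mapsto q^2z$. The dilation must be applied to all currents, including those that are left fixed in the first version of \cite{DK}. For $m=2,3$ the composed currents are given by (\ref{gen}) and its analog for $f_j$.

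The braid relations need no separate verification, since they follow from Proposition \ref{main}.

\section{The Casimir connection for currents}

Let $\hat\gg$ be the affine Lie algebra,
$$[x(m),y(n)]=[x,y](m+n)+m\d_{m,-n}(x,y)c,$$
with Cartan subalgebra $\hat\hh$, which we identify with its dual. Let $\bar V=\bigoplus\bar V[d]$ be the irreducible $\hat\gg$-module with the same highest weight as $V$. For each positive root $\a$ of $\gg$ choose root vectors with $(e_\a,f_\a)=1$. Let $h_a$ be an orthonormal basis of $\hh$. For $n>0$ put
\begin{gather*}
\k_{\a,n}=2f_\a(-n)e_\a(n),\qquad \k_{\a,-n}=2e_\a(-n)f_\a(n),\\
\k_{\a,0}=e_\a(0)f_\a(0)+f_\a(0)e_\a(0),\qquad \k_\d=\sum_{n>0}\sum_ah_a(-n)h_a(n).
\end{gather*}
The operator in (\ref{II}) is $\k_\a=\sum_{n\in\ZZ}\k_{\a,n}$. On $\bar V[d]$ only the terms with $|n|\le d$ are nonzero.

Let $h$ be a formal parameter. The normally ordered Casimir connection of $\hat\gg$ is
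$$\nabla_K=d-h\sum_{\gamma}{\cal K}^+_\gamma\,\frac{d\gamma}\gamma,\qquad {\cal K}_\gamma^+=\sum_se^{(s)}_{-\gamma}e^{(s)}_\gamma.$$
Here $\gamma$ runs over all positive roots of $\hat\gg$, and $e^{(s)}_{\pm\gamma}$ are dual bases of the root spaces. This connection is flat \cite{FMTV,ATL2}. Subtracting the abelian form $\frac h2\sum_{\a>0}\a(0)\,d\a/\a$, we obtain the flat connection
\begin{equation}\label{tn}
\widetilde\nabla=d-\frac h2\sum_{\a>0}\sum_{n\in\ZZ}\k_{\a,n}\frac{d(\a+n\d)}{\a+n\d}-h\,\k_\d\frac{d\d}\d
\end{equation}
in the variables $x\in\hh$, $\d\in\CC$. It is equivariant under $W$, where $s_i$ acts on the fibre by
$$\tau_i=\exp(e_i)\exp(-f_i)\exp(e_i)$$
and $e_i,f_i$ are the Chevalley generators of $\gg$.

\begin{proposition}\label{cusp}
The connection $\nabla$ of (\ref{II}) is flat. On the bundle with fibre $\bar V[d]$ over
$$Y_d=\{x\in\hh:\ |\a(x)|>d\ \mbox{ for all roots }\a\},$$
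it is $W$-equivariantly gauge equivalent to the restriction of $\widetilde\nabla$ to $\d=1$.
\end{proposition}

{\bf Proof.} The domain $\{(x,\d):|\a(x)|>d|\d|\mbox{ for all }\a\}$ is fibred over $\hh_{\rm reg}$ by discs centred at $\d=0$. In it $\widetilde\nabla$ has a pole only along $\d=0$.

Since $h$ is formal, $m-h\,{\rm ad}\,\k_\d$ is invertible for all $m>0$. So there is a unique series $G(x,\d)$ in $h$, with holomorphic coefficients and $G(x,0)=1$, such that $G(x,\d)\,\d^{h\k_\d}$ is horizontal along the discs. By uniqueness $G$ is equivariant.

The gauge transformation $G$ brings $\widetilde\nabla$ to the form
$$d-\sum_{m\ge0}\d^m\o_m-h\k_\d\frac{d\d}\d,$$
where the $\o_m$ are $1$-forms on $\hh_{\rm reg}$ and $d-\o_0=\nabla$. Flatness gives $(m-h\,{\rm ad}\,\k_\d)\o_m=0$. Hence $\o_m=0$ for $m>0$. Now put $\d=1$. \hfill$\Box$

\medskip
Thus $\nabla$ defines a representation of $B$ on each $\bar V[d][[h]]$. Its $i$-th generator is $\tau_i$ times the parallel transport along the positive half-turn about $\a_i=0$.

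For $c\ne0$ the Sugawara construction for the affine ${\bf sl}_2$ attached to $\a$ gives
\begin{equation}\label{sug}
\k_\a=2\bigl(c+(\a,\a)\bigr)L_\a+2(\a,\a)H_\a .
\end{equation}
Here $H_\a$ is the Virasoro zero mode of the free boson $\a(z)$. The operator $L_\a$ is the zero mode of the complementary parafermionic Virasoro algebra, and it commutes with all $h_a(n)$.

\section{The monodromy}

Put $q=e^{\pi\ii h}$ and regard $V$ as a module over $\CC[[h]]$.

\begin{proposition}\label{main}
Let $\gg$ be any simple Lie algebra and $V$ any irreducible integrable highest weight module over $U_q(\hat\gg)$. For every $d$ there is a weight preserving isomorphism $V[d]\simeq\bar V[d][[h]]$ which takes all the $\T_i$ to the corresponding monodromy operators of $\nabla$. In particular, the $\T_i$ satisfy the braid relations of $\gg$.
\end{proposition}

Let us first state the theorem of Appel and Toledano Laredo (\cite{ATL1}; see \cite[Section 1]{ATL2} for this form). Let $\hat B$ be the affine braid group. We represent its elements by paths in
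$$Y=\{x\in\hh:\ \a(x)\notin\ZZ\ \mbox{ for all }\a\},\qquad \d=1,$$
which start at a point $x_0$ of the fundamental alcove. The generators are the positive half-turns about the walls of the alcove. Let $\tau$ be the action of $\hat B$ on $\bar V$ by triple exponentials, and let $\P_K(b)$ be the parallel transport of $\nabla_K$ along the path $b$.

The theorem says that there is a weight preserving isomorphism $V\simeq\bar V[[h]]$ under which Lusztig's action of every $b\in\hat B$ becomes
\begin{equation}\label{atl}
\tau(b)\,\P_K(b)\,\b(b),\qquad \b(b)\in\exp(h\hat\hh).
\end{equation}
Moreover, if $b$ is conjugate to the square of a generator and encircles the wall of a positive real root $\gamma$, then
\begin{equation}\label{atl2}
\tau(b)=(-1)^{\gamma^\vee},\qquad \b(b)=q^{\gamma}.
\end{equation}

{\bf Proof} of Proposition \ref{main}. Let $\P$ denote the parallel transport of $\widetilde\nabla$.

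{\it (i) Removing the Cartan factors.} The operators $M(b)=\tau(b)\P(b)$, $b\in B\subset\hat B$, form a representation of $B$, because $\widetilde\nabla$ is equivariant. By (\ref{atl}), Lusztig's action of $B$ differs from $M$ by a cocycle with values in $\exp(h\hat\hh)$.

The abelian form by which $\widetilde\nabla$ differs from $\nabla_K$ has monodromy $q^{\a_i}$ along $T_i^2$. So by (\ref{atl2}) the cocycle is trivial on each $T_i^2$, and it factors through $W$. A cocycle of a finite group with values in a complex vector space is a coboundary. After changing the isomorphism by an element of $\exp(h\hat\hh)$ we may therefore assume that
$$T_i=\tau_i\P(T_i).$$
This change does not affect operators which preserve weights.

{\it (ii) The infinite product as a single path.} Put
$$p_{i,n}=X^{-n\o_i^\vee}T_i^2X^{n\o_i^\vee}\in\hat B,\qquad n\ge1.$$
This element is conjugate in $\hat B$ to the square of a generator, and it encircles the wall of $\a_i+n\d$. It acts on $V$ by (\ref{sq}). Comparing with (\ref{atl2}), we get $\Omega_{i,n}=\P_K(p_{i,n})$. This equals $\P(p_{i,n})$, since $p_{i,n}$ has winding number zero about every wall $\a=0$. Hence on $V[d]$, for $N\ge d$,
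\begin{equation}\label{path}
\T_i=\tau_i\P(b_i),\qquad b_i=T_i\,p_{i,1}\cdots p_{i,N}.
\end{equation}
Let $\rho^\vee=\sum_j\o_j^\vee$. By (\ref{bern}),
\begin{equation}\label{conj}
b_i=X^{-Ns_i\o_i^\vee}\,T_i\,X^{N\o_i^\vee}=X^{-N\rho^\vee}\bigl(X^{N\a_i^\vee}T_i\bigr)X^{N\rho^\vee}.
\end{equation}
The conjugating element is the same for all $i$.

Recall that $X^\xi$ is represented by a path whose real part is a straight segment, and whose imaginary part lies in a fixed open Weyl chamber except at the ends. Indeed, such paths add like their end points, and for dominant $\xi$ they follow minimal galleries. So $X^{N\rho^\vee}$ is a path $\ell$ from $x_0$ to $x_1=x_0\pm N\rho^\vee$; the sign plays no role.

The image of $b_i$ in the affine Weyl group is $s_i$. By (\ref{conj}), the path $b_i$ consists of $\ell$, then a path $\gamma_i$ from $x_1$ to $s_ix_1$, then $s_i\ell$ reversed. Equivariance turns (\ref{path}) into
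\begin{equation}\label{far}
\T_i=\P(\ell)^{-1}\cdot\tau_i\P(\gamma_i)\cdot\P(\ell).
\end{equation}

{\it (iii) Pushing the path to infinity.} The path $\gamma_i$ consists of a small half-turn about a wall on which $|\a_i|=N+O(1)$, and of a translation path. Its real part stays within a distance independent of $N$ from the segment $[x_1,s_ix_1]$. On this segment all roots $\a\ne\pm\a_i$ satisfy $|\a|\ge N-1$.

Fix $d$ and take $N$ large. On $\bar V[d]$ the connection is singular only along the walls $\a=n$ with $|n|\le d$. By the above, $\gamma_i$ can approach such a wall only for $\a=\pm\a_i$. While $|{\rm Re}\,\a_i|\le d$, the number ${\rm Im}\,\a_i$ is nonzero and has constant sign along $\gamma_i$. So we can increase $|{\rm Im}\,\a_i|$ without meeting the singular set, until $\gamma_i$ lies in $Y_d$.

As a path in $\hh_{\rm reg}$, it is then a half-turn about the wall $\a_i=0$ of the Weyl chamber containing $x_1$. It is the positive half-turn, because $b_i$ turns about $\a_i=0$ by the same angle as $T_i$.

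By Proposition \ref{cusp}, the operators $\tau_i\P(\gamma_i)$ are simultaneously conjugate to the monodromy operators of $\nabla$. With (\ref{far}) this finishes the proof. \hfill$\Box$

\medskip
We add three remarks. The first concerns numerical $h$. The matrices of $\T_i$ on $V[d]$ are rational in $q$, and the monodromy of $\nabla$ is entire in $h$. The linear equations for an intertwiner have an invertible solution over $\CC((h))$, hence over the field of meromorphic functions. So for each $d$ the equivalence holds for all complex $h$ outside a discrete set.

The second concerns the shift of the argument. By Proposition \ref{main}, $\T_i^2$ is conjugate to $(-1)^{\a_i^\vee}q^{\k_{\a_i}}$. By (\ref{sug}) this operator rotates the argument of the boson $\a_i(z)$ by $q_i^4$. The shift by $q_i^2$ in (\ref{TK}) is half of this rotation.

The third is a quantum form of the Sugawara formula. The full twist $\T_{w_0}^2$ is the monodromy along the loop $e^{2\pi\ii t}x$, so it corresponds to $(-1)^{2\rho^\vee}q^{\sum_{\a>0}\k_\a}$. Let $\lambda$ be the highest weight of $V[0]$ and $c_0=h^\vee(\theta,\theta)/2$. On the vectors of weight $\mu$ in $\bar V[d]$,
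$$\sum_{\a>0}\k_\a=2(c+c_0)d+(\lambda,\lambda+2\rho)-(\mu,\mu)-2\k_\d,$$
and $\k_\d$ is $c$ times the degree in the oscillators $h_a(-n)$. Thus $\T_{w_0}^2$ is diagonalizable, and its spectrum is read off from the character of $V$.

\section{The Krammer representation}

In this section $\gg$ is simply laced and $V$ is the vacuum module of level $c=k\ge2$. By (\ref{TK}) and (\ref{TKj}), the vectors $a_{i,-1}\vac$ span the Burau representation, with eigenvalues $1$ and $-q^2$. We now look at degree two.

The zero weight space of $\bar V[2]$ contains the subspace $F$ spanned by the vectors $h_a(-2)\vac$ and $h_a(-1)h_b(-1)\vac$. By (\ref{sug}), $F$ is stable under all $\k_\a$. The first singular vector of the induced vacuum module has depth $k+1>2$. So the quotient $E$ of this zero weight space by $F$ has the basis
$$u_\a=\bigl(e_\a(-1)f_\a(-1)+f_\a(-1)e_\a(-1)\bigr)\vac,\qquad\a>0 .$$
We put $u_{-\a}=u_\a$; then $\tau_iu_\a=u_{s_i\a}$. In Appendix B we check that in $E$
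\begin{equation}\label{gr}
\tfrac12\k_\a u_\b=
\begin{cases}
2(k+2)\,u_\a,&\b=\a,\\
u_\a+u_\b-u_{s_\a\b},&(\a,\b)=\pm1,\\
0,&(\a,\b)=0.
\end{cases}
\end{equation}
Up to normalization this is the product on the weight two space of the parafermion vertex algebra, see \cite{DW}.

Marin considers, for a parameter $m$, the operators
\begin{equation}\label{mar}
t_\a u_\a=m\,u_\a,\qquad t_\a u_\b=u_{s_\a\b}-|(\a,\b)|\,u_\a\quad(\b\ne\a)
\end{equation}
and the formal monodromy representation $R_m$ of the connection with residues $t_\a$. He proves that for $\gg$ of type $ADE$ and generic $m$ it is equivalent to the Krammer representation of \cite{Kr,CW,Di}, and hence faithful \cite[Theorem 3]{Ma}.

\begin{proposition}\label{faith}
Let $\gg$ be simply laced.

{\rm(a)} The action of the $\T_i$ on the zero weight space of $V[2]$ has a quotient equivalent to $R_{-2k-3}$, twisted by the character which sends each generator to $q$.

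{\rm(b)} Every nontrivial element of $B$ acts nontrivially on $V[1]\oplus V[2]$ for all but finitely many $k$. Consequently $B$ acts faithfully by the current automorphisms.
\end{proposition}

{\bf Proof.} By (\ref{gr}) and (\ref{mar}), $\frac12\k_\a=1-t_\a$ on $E$ for $m=-2k-3$. So (a) follows from Proposition \ref{main}; Marin's formal parameter is $-\pi\ii h$.

Suppose that $b\in B$ acts trivially on $V[1]\oplus V[2]$ for infinitely many $k$. Each generator has determinant $-q^2$ in the Burau representation, so $b$ has exponent sum zero. By (a), $R_m(b)=1$ for infinitely many $m$. The coefficients of $R_m(b)$, as a series in $h$, are iterated integrals which are polynomial in $m$. Thus $R_m(b)=1$ for all $m$, and $b=1$.

Finally, suppose that the automorphism attached to $b$ fixes all currents. Then its operator commutes with $U$ and fixes the vacuum vector. So it is the identity on $V$ for every $k$, and again $b=1$. \hfill$\Box$

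\medskip
On $E$ the eigenvalues of $\T_i$ lie in $\{1,-q^2,q^4C^2\}$. So the two parameters of the Krammer representation are, up to a monomial change, $q$ and the central element $C$ of the quantum affine algebra.

\appendix
\section{The rank one formulas}

We prove (\ref{Te})--(\ref{TK}). We drop the index $i$, write $q$ for $q_i$ and $\lambda(n)$ for $\lambda_{ii}(n)$. On $U_i$, relation (\ref{TPT}) reads $TPT=P^{-1}$, so
$$\sigma_N=P^{-N}\,T\,P^{-N}\,\Ad k^{-N},\qquad T(f_{-1})=-C^{-1}e_{-1}k,\qquad T(e_1)=-Ck^{-1}f_1.$$

Let $H^-$ be the polynomial algebra in the $a_{-n}$, $n>0$, over $\CC(q)[C^{\pm1/2}]$. Let $A$ be the algebra generated by $H^-$, the $ke_n$ with $n<0$, and the $f_n$ with $n\le0$. By (\ref{ae}) and (\ref{ef}), $A$ is spanned by monomials with the $ke_n$ on the left, $H^-$ in the middle and the $f_n$ on the right.

We have $T(e_0)\in kA$ and $T(f_{-1})\in A$. Now $kK^-_{-n}$ is proportional to $k[e_{1-n},f_{-1}]$, and $e_{-m-1}$ is proportional to $[a_{-1},e_{-m}]$. By induction,
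$$T(a_{-n})\in A\quad(n>0),\qquad T(e_{-m})\in kA\quad(m\ge0).$$

Consider a monomial of $T(e_{l-N})$ which contains some $e_n$. After we apply $P^{-N}$, its total mode number is $l$, while its modes $e_n$ have $n<-N$. So its modes $f_n$ lower the depth by more than $N+l$, and it does not contribute to the limit. The same holds for $T(a_{-n})$. Since $a_{-n}$ has weight zero, this gives
$$p_n:=\T(a_{-n})\in H^-.$$

The remaining monomials of $T(e_{-m})$ have the form $k\sum_{j=0}^mA_{m,j}f_{j-m}$, with $A_{m,j}\in H^-$ of degree $-j$. Hence
\begin{equation}\label{A1}
\T(e_l)=\lim_{N\to\infty}(q^2C)^{-N}\,k\sum_jA_{N-l,j}\,f_{j+l}.
\end{equation}

The coefficients of such a sum are determined by its action. Indeed, let a finite sum $\sum_nB_nf_n$, $B_n\in H^-$, kill all vectors of depth $\le d$ in all modules $V$. Take highest weights so large that $V$ agrees with the Verma module in the weights involved. Applying the sum to the highest vector $v$, we get $B_n=0$ for $n\le0$ by the PBW theorem. Applying it to $e_{-1}v,e_{-2}v,\dots$ in turn, we get $B_n=0$ for $n\le d$.

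So by Proposition \ref{lim} each coefficient in (\ref{A1}) is constant for large $N$. That is, $A_{m,j}=(q^2C)^mA_j$ for large $m$. Therefore
\begin{equation}\label{A2}
\T(e(z))=k\,A^-(z)\,f(q^2Cz),\qquad A^-(z)\in H^-[[z]].
\end{equation}

Apply $\T$ to the first relation (\ref{ae}). It says that $[p_n,f(w)]$ is a scalar multiple of $w^{-n}f(w)$. By the second relation (\ref{ae}), moving $f(w)$ through a polynomial in the $a_{-m}$ translates each variable $a_{-m}$ by a nonzero multiple of $w^{-m}$. So the partial derivatives of $p_n$ are invariant under these translations. As $w$ varies they span all directions, and hence $p_n$ is linear. Comparing constants, with $w=q^2Cz$, we find
$$\T(a_{-n})=-q^{2n}a_{-n}.$$

Now repeat the argument for the algebra generated by the $e_n$ with $n\ge0$, and the $a_n$ and $f_nk^{-1}$ with $n>0$. This time the monomials containing some $f_n$ do not contribute. We get
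\begin{equation}\label{A3}
\T(f(z))=e(q^2Cz)\,A^+(z)\,k^{-1},\qquad \T(a_n)=-q^{-2n}a_n,
\end{equation}
where $A^+(z)$ is a series in the $a_nz^{-n}$, $n>0$. Together with $\T(k)=k^{-1}$, this proves (\ref{TK}).

It remains to find $A^\pm$. For $n>0$, relations (\ref{ae}), (\ref{A2}) and (\ref{A3}) give
$$[a_n,A^-(z)]=\lambda(n)(C^n-C^{-n})(q^2C^{1/2}z)^nA^-(z).$$
By (\ref{aa}), $kA^-(z)$ is a constant multiple of $K^-(q^2C^{1/2}z)^{-1}$. On $V[0]$ we have $\T(e_0)=T(e_0)=-q^2kf_0$, so the constant is $-q^2$. This is (\ref{Te}).

In the same way $A^+(z)k^{-1}$ is a multiple of $K^+(q^2C^{1/2}z)^{-1}$, and $T(f_0)=-q^{-2}e_0k^{-1}$ fixes the constant. This is (\ref{Tf}).

\section{Terms of degree two}

We verify (\ref{gr}), writing $\equiv$ for equality modulo $F$. Note that $u_\b\equiv2\,e_\b(-1)f_\b(-1)\vac$.

If $(\a,\b)=0$, the currents of $\a$ commute with those of $\b$, and $\k_\a u_\b=0$.

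Next, $(L_\a+H_\a)u_\a=2u_\a$ and $H_\a u_\a\in F$. So (\ref{sug}) gives $\k_\a u_\a\equiv4(k+2)u_\a$.

In the remaining case we may assume $(\a,\b)=-1$, after exchanging $e_\b$ and $f_\b$ if necessary. Put $y=e_\b(-1)f_\b(-1)\vac$. The modes $e_\a(2)$, $f_\a(2)$ and $f_\a(1)$ kill $y$, while
$$e_\a(1)\,y=[[e_\a,e_\b],f_\b](-1)\vac=e_\a(-1)\vac .$$
So $\sum_{n\ne0}\k_{\a,n}\,y\equiv u_\a$.

Each of $e_\b$, $f_\b$ lies in a two dimensional module over the ${\bf sl}_2$ of $\a$, and $([e_\a,e_\b],[f_\a,f_\b])=-1$. Hence
$$\k_{\a,0}\,y=2y+2\,[e_\a,e_\b](-1)\,[f_\a,f_\b](-1)\vac\equiv u_\b-u_{\a+\b}.$$
Adding the two contributions gives the middle line of (\ref{gr}).

\end{document}
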